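\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}
\def\HH{\mathcal{H}}
\def\s{\mathfrak{s}}
\def\spt{\mathfrak{t}}
\def\spu{\mathfrak{u}}
\def\spv{\mathfrak{v}}
\def\dsh{\tilde d}
\def\Xt{\tilde X}
\def\conn{\mathbin{\#}}
\def\minus{\smallsetminus}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\pr}{pr}
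\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Correction terms of infinite cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Ruberman showed that a twisted Heegaard Floer correction term takes the same value on all cross-sections of a homology $S^1\times S^3$. We prove that the same holds for an arbitrary closed, oriented, smooth $4$-manifold if and only if the intersection form of the associated infinite cyclic cover vanishes. When that form is negative semidefinite, we show that it is standard, and that invariance is restored by an explicit lattice term. We find all relations among the four invariants obtained by changing orientations, and deduce that the invariant detects rational homology $S^1\times S^3$s with trivial Alexander polynomial and no rational homology sphere cross-section. For $2$-knots, the invariant is a homomorphism on the $0$-concordance monoid.
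\end{abstract}
\maketitle

\section{Introduction}

A $3$-manifold dual to a class in the first cohomology of a $4$-manifold $X$ is far from unique, yet some of its invariants depend only on $X$ and the class. When $X$ has the homology of $S^1\times S^3$, this is true of the Rohlin invariant \cite{Ru}. Fr{\o}yshov \cite{Fr} proved it for his monopole invariant $h$, provided that $b_1(X)=1$, $b_2(X)=0$ and the $3$-manifolds are rational homology spheres. He also allowed $X$ to be negative definite, at the cost of restricting to integer homology spheres. Levine and Ruberman \cite[Theorem 1.1]{LR} removed all restrictions on the $3$-manifold by using a twisted Heegaard Floer correction term, but they required $X$ to be an integer homology $S^1\times S^3$. In this paper we find the exact range of $4$-manifolds for which their theorem holds.

Throughout, $X$ is a smooth, closed, connected, oriented $4$-manifold, $y\in H_3(X)$ is a primitive class, and $\Xt$ is the infinite cyclic cover determined by $y$. A \emph{cross-section} is a closed, connected $3$-manifold $Y\subset\Xt$ that separates the two ends, oriented so that it projects to $y$. Every connected submanifold of $X$ representing $y$ lifts to one. Let $L_Y$ be the side of $Y$ whose oriented boundary is $Y$, and put
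\[
B_Y=\ker\bigl(H_2(Y)\to H_2(L_Y)\bigr).
\]
If a spin$^c$ structure $\s$ on $X$ is torsion on $Y$, we write $\dsh(\Xt,Y)\in\Q$ for the normalized correction term of $(Y,\s)$ with coefficients in $\F[H_2(Y)/B_Y]$, where $\F=\Z/2$. The definition in \cite{LR} needs $B_Y$ to be a direct summand. In Section \ref{sec:d} we extend it to all subgroups. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\s$ be a spin$^c$ structure on $X$ that is torsion on some cross-section.
\begin{enumerate}
\item If the intersection form of $\Xt$ vanishes, then $\s$ is torsion on every cross-section $Y$, and $\dsh(\Xt,Y)$ is independent of $Y$. Its value $\dsh(X,y)$ is a diffeomorphism invariant of $(X,y,\s)$.
\item If the intersection form of $\Xt$ does not vanish, then the numbers $\dsh(\Xt,Y)$ are unbounded below.
\end{enumerate}
\end{theorem}

The form vanishes exactly when $H_2(X;\Q(t))=0$. This holds whenever $b_2(X)=0$, whatever $b_1(X)$ and the torsion in $H_1(X)$ may be, and it holds for every mapping torus. For an integer homology $S^1\times S^3$, part (1) is the theorem of Levine and Ruberman.

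In the definite case, the failure of invariance can be computed exactly.

\begin{theorem}\label{thm:definite}
Suppose that $\Xt$ is negative semidefinite, as is the case whenever $b^+(X)=0$.
\begin{enumerate}
\item The quotient of $H_2(\Xt)$ by the radical of the intersection form has a basis $\{e_i\}$ with $e_i\cdot e_j=-\delta_{ij}$ that is freely permuted by the deck group.
\item If $\s$ is torsion on some cross-section and $c_1(\s)^2=\sigma(X)$, then $\dsh(\Xt,Y)-\eta(Y)$ is independent of the cross-section $Y$. Here $\eta(Y)$ is the homological quantity \eqref{eq:eta}, which is zero when $H_1(Y)$ is torsion-free.
\end{enumerate}
\end{theorem}

Part (2) extends the Heegaard Floer analogue of Fr{\o}yshov's theorem to all cross-sections of all $4$-manifolds with $b^+=0$. Once $\Xt$ contains a class of positive square, no correction of this kind is possible; see Proposition \ref{prop:unbounded}. For definite manifolds with $\pi_1(X)=\Z$, part (1) is due to Kawauchi \cite{Ka}, who applies Donaldson's theorem to the finite covers of $X$, as do Friedl, Hambleton, Melvin and Teichner \cite{FHMT}. In our setting the finite covers may be indefinite.

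Changing orientations gives four numbers
\[
(p,q,p',q')=\bigl(\dsh(X,y),\ \dsh(X,-y),\ \dsh(-X,y),\ \dsh(-X,-y)\bigr).
\]
In \cite{LR} these are related only under additional hypotheses on a cross-section. We determine all of the relations that hold in general.

\begin{theorem}\label{thm:four}
In the setting of Theorem \ref{thm:main}(1), the following hold.
\begin{enumerate}
\item $p+q$ and $p'+q'$ are nonnegative even integers, and $p-p'$ is an even integer.
\item If $H_2(\Xt;\Q)=0$, then $p+q=p'+q'=0$.
\item Every rational quadruple satisfying (1) is realized by a spin$^c$ rational homology $S^1\times S^3$. If $p+q=p'+q'=0$, it is realized by one with $H_2(\Xt;\Q)=0$.
\end{enumerate}
\end{theorem}

For a rational homology $S^1\times S^3$, the condition $H_2(\Xt;\Q)=0$ says that the Alexander polynomial is trivial \cite{Mi}, while a rational homology sphere cross-section forces $p=p'$. Levine and Ruberman \cite[Remark 5.3]{LR} ask for a $2$-knot with trivial Alexander polynomial for which $\dsh$ rules out such a cross-section. Part (3) provides the corresponding examples among rational homology $S^1\times S^3$s. These examples have $2$-torsion in $H_1$, and we do not decide whether $p\neq p'$ can occur for an integer homology $S^1\times S^3$.

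The wider range of Theorem \ref{thm:main} also gives new information about $2$-knots in $S^4$, because it lets us pass through $2$-links. Let $\dsh(\Sigma)$ be the invariant of the surgery on an oriented $2$-knot $\Sigma$, and let $\Sigma^r$ be the reverse of $\Sigma$.

\begin{theorem}\label{thm:knots}
The number $\dsh(\Sigma)$ is additive under connected sum and invariant under $0$-concordance. The map $\Sigma\mapsto\dsh(\Sigma)+\dsh(\Sigma^r)$ is a homomorphism from the $0$-concordance monoid onto $2\Z_{\ge0}$, and it vanishes on $2$-knots with trivial Alexander polynomial.
\end{theorem}

Invariance under $0$-concordance was proved by Sunukjian \cite{Su} for $2$-knots bounding punctured rational homology spheres; see also Dai and Miller \cite{DM}.

The proofs rest on an inequality for negative semidefinite cobordisms, Theorem \ref{thm:cobordism}. As in Ozsv\'ath--Szab\'o \cite{OSzAbs}, Behrens--Golla \cite{BG} and \cite{LR}, it is proved one handle at a time. As in \cite{Fr,LR}, invariance then follows by trapping one cross-section between translates of another. What is new is a description of the correction term by equivariant chain maps, which needs only a rational transversality condition, together with the fact that semidefiniteness of $\Xt$ alone supplies this condition.

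\section{Twisted correction terms}\label{sec:d}

\subsection{Heegaard Floer preliminaries}

Let $Y$ be a closed, connected, oriented $3$-manifold with a torsion spin$^c$ structure $\s$, which we often omit from the notation. We identify $H^1(Y)$ with $H_2(Y)$ and put $\HH_Y=\F[H_2(Y)]$. Let $C(Y)$ be the totally twisted complex $\CF^-(Y,\s;\HH_Y)$ with its grading raised by $2+b_1(Y)/2$. It is a finitely generated free complex over $\HH_Y[U]$. A superscript $\infty$ indicates that $U$ has been inverted.

Cobordisms are connected and carry spin$^c$ structures that are torsion on both ends. We put
\[
\delta(W)=\tfrac14\bigl(c_1(\s)^2-\sigma(W)\bigr),
\]
and let $\rho(Y,\s)\in\Q/2\Z$ be the class of $\delta$ of any spin$^c$ filling of $Y$. We use the following known facts.

\begin{itemize}
\item[(F1)] $H_*(C^\infty(Y))\cong\F[U^{\pm1}]$, with $H_2(Y)$ acting trivially \cite[Theorem 10.12]{OSzProp}. It is supported in degrees congruent to $\rho(Y,\s)$ modulo $2$ \cite[Proposition 3.15]{LR}.

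\item[(F2)] There is a graded, $\HH_{Y_1\conn Y_2}[U]$-linear quasi-isomorphism $C(Y_1)\otimes_{\F[U]}C(Y_2)\to C(Y_1\conn Y_2)$; see \cite[Proposition 2.3]{BG} and its proof. The complex $C(S^1\times S^2)$ is a free resolution of $\F[U]$, with trivial action and with $1$ in degree $0$.

\item[(F3)] Let $W\colon Y_1\to Y_2$ be a negative semidefinite cobordism given by one $2$-handle attached along a knot of finite order in $H_1(Y_1)$. Then $H_2(Y_1)$ is naturally a subgroup of $H_2(Y_2)$. The cobordism map $C(Y_1)\to C(Y_2)$ is $\HH_{Y_1}[U]$-linear of degree $\delta(W)$ and induces an isomorphism on $H_*(C^\infty)$ \cite[Section 4.1]{BG}. See also \cite[Proposition 2.4 and Remark 2.5]{LR}.

\item[(F4)] Let $W\colon Y_1\to Y_2$ be given by one $2$-handle attached along a knot $J$ of infinite order. Then $H_2(W)=H_2(Y_1)$ and $H_2(Y_2)=\{h\in H_2(Y_1)\mid h\cdot J=0\}$. The cobordism map
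\[
F\colon C(Y_1)\to C(Y_2)\otimes_{\HH_{Y_2}}\HH_{Y_1}
\]
is $\HH_{Y_1}[U]$-linear of degree $-1$ \cite{OSz4}. Up to a shift and the involution $h\mapsto-h$, the dual of $F^\infty$ over $\HH_{Y_1}[U^{\pm1}]$ is the $\HH_{Y_1}$-linear extension of the map (F3) for $W$ regarded as a cobordism $-Y_2\to-Y_1$. This is the duality theorem for twisted coefficients \cite[Theorem 4.3]{JM}; both maps count the same triangles.
\end{itemize}

\subsection{Construction of the invariants}

For a finitely generated free abelian group $B$, let $K_B$ be the Koszul resolution of $\F$ over $\F[B]$ associated to a basis, with generator $1$ in degree $0$. Any homomorphism $B'\to B$ is covered by an equivariant chain map $K_{B'}\to K_B$ taking $1$ to $1$. In particular, the following definition does not depend on the basis.

\begin{definition}
Let $B\subset H_2(Y)$ be any subgroup. A homogeneous $\F[B]$-linear chain map $\varphi\colon K_B\to C(Y)$ is \emph{essential} if $\varphi(1)$ is nonzero in $H_*(C^\infty(Y))$. Let $\dsh(Y;B)=\dsh(Y,\s;B)$ be the largest degree of an essential map, or $-\infty$ if there is none.
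\end{definition}

Equivalently, $\dsh(Y;B)$ is the top degree of the image of
\[
\ev\colon H_*\bigl(\Hom_{\F[B]}(K_B,C(Y))\bigr)\to H_*(C^\infty(Y)),\qquad[\varphi]\mapsto[\varphi(1)].
\]
Since $K_B$ is bounded and free, $C(Y)$ may be replaced here by any equivariantly quasi-isomorphic complex. For a rational homology sphere, $\dsh(Y;0)$ is the usual correction term $d(Y)$.

\begin{lemma}\label{lem:basic}
The numbers $\dsh(Y;B)$ have the following properties.
\begin{enumerate}
\item If $B'\subset B$, then $\dsh(Y;B)\le\dsh(Y;B')$.
\item If the triple cup product vanishes on $B$, then $\dsh(Y;B)$ is finite and congruent to $\rho(Y,\s)$ modulo $2$. If $B$ is also a direct summand, then $\dsh(Y;B)$ is the shifted correction term of \cite[Definition 3.4]{LR}.
\item $\dsh(Y_1\conn Y_2;B_1\oplus B_2)=\dsh(Y_1;B_1)+\dsh(Y_2;B_2)$.
\item $\dsh(Y\conn S^1\times S^2;B)=\dsh(Y;\pr B)$, where $\pr$ is the projection to $H_2(Y)$.
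\end{enumerate}
\end{lemma}

In \cite[Section 3.4]{LR}, only one inequality in (3) is proved in general.

\begin{proof}
For (1), compose with a map $K_{B'}\to K_B$.

For (2), suppose first that $B$ is a summand of rank $b$, and let $M=\F[H_2(Y)/B]$. By \cite[Theorem 3.1]{LR}, $\HF^\infty(Y;M)\cong\Lambda^*B\otimes\F[U^{\pm1}]$, with $H_1(Y)$ acting by contraction. Its quotient $\mathcal Q$ by this action is therefore $\F[U^{\pm1}]$. By definition, the shifted correction term is $n+2-b+b_1(Y)/2$, where $n$ is the top degree of the image of $\HF^-(Y;M)$ in $\mathcal Q$.

The Koszul complex is self-dual, so $\Hom_{\F[B]}(K_B,C(Y))$ computes $\HF^-(Y;M)$ with the grading raised by $2-b+b_1(Y)/2$. After inverting $U$, filtering by Koszul degree gives a spectral sequence from $H^*(B;\F)\otimes\F[U^{\pm1}]$ to $\HF^\infty(Y;M)$. Both have rank $2^b$, so the sequence collapses and its edge map $\ev\colon\HF^\infty(Y;M)\to H_*(C^\infty(Y))$ is onto. An element of $H_1(Y)$ acts through an $\HH_Y[U]$-linear chain map of $C(Y)$ of degree $-1$. This map commutes with $\ev$ and is zero on $H_*(C^\infty(Y))$ by parity. Thus $\ev$ induces an isomorphism $\mathcal Q\cong H_*(C^\infty(Y))$, and the two definitions agree.

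For general $B$, the cup product also vanishes on the summand in which $B$ has finite index, so finiteness follows from (1). The congruence follows from (F1).

For (3), we have $K_{B_1\oplus B_2}=K_{B_1}\otimes K_{B_2}$. By (F2), the $\Hom$ complex for $Y_1\conn Y_2$ is quasi-isomorphic to the tensor product over $\F[U]$ of those for $Y_1$ and $Y_2$, and $\ev=\ev_1\otimes\ev_2$. The K\"unneth sequence for free complexes over $\F[U]$ splits, and its Tor term is $U$-torsion, hence is killed by $\ev$. The image of $\ev$ is therefore the product of the images of $\ev_1$ and $\ev_2$. (Compare \cite[Proposition 3.7]{BG}.)

For (4), by (F2) we may replace $C(Y\conn S^1\times S^2)$ by $C(Y)$, with $B$ acting through $\pr$. The surjection $B\to\pr B$ gives one inequality, and a section of it gives the other.
\end{proof}

\subsection{Cobordisms}

Let $W\colon Y_1\to Y_2$ be a cobordism and $B\subset H_2(Y_1)$ a subgroup. Define
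\begin{align*}
W(B)&=\{h\in H_2(Y_2)\mid h\text{ is homologous in $W$ to a class in }B\},\\
\dom W&=\{h\in H_2(Y_1)\mid h\text{ is homologous in $W$ to a class in }H_2(Y_2)\}.
\end{align*}
We say that $B$ is \emph{transverse} to $W$ if $B+\dom W$ has finite index in $H_2(Y_1)$.

\begin{theorem}\label{thm:cobordism}
If $W$ is negative semidefinite and $B$ is transverse to $W$, then
\[
\dsh(Y_1;B)+\delta(W)\le\dsh(Y_2;W(B)).
\]
\end{theorem}

The case $B=0$ is essentially \cite[Theorem 4.1]{BG}.

\begin{proof}
We first reduce to a single handle. Suppose that $W=W_1\cup_{Y'}W_2$. The Mayer--Vietoris sequence gives $W(B)=W_2(W_1(B))$ and $\dom W\subset\dom W_1$, so $B$ is transverse to $W_1$.

Let $h\in H_2(Y';\Q)$. It has square zero, so by semidefiniteness it lies in the radical of $H_2(W;\Q)$ and comes from $\partial W$. In particular $\s$ is torsion on $Y'$, and $\delta(W)=\delta(W_1)+\delta(W_2)$. By transversality, $h$ is homologous in $W$ to $b+h_2$, for some $b\in B\otimes\Q$ and $h_2\in H_2(Y_2;\Q)$. By Mayer--Vietoris, there is $k\in H_2(Y';\Q)$ that is homologous to $h-b$ in $W_1$ and to $h_2$ in $W_2$. The decomposition $h=(h-k)+k$ shows that $W_1(B)$ is transverse to $W_2$. We may therefore assume that $W$ consists of one handle of index $1$, $2$ or $3$.

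For a $1$-handle, $W(B)=\pr^{-1}(B)$, and for a $3$-handle, $W(B)=\pr B$. In both cases Lemma \ref{lem:basic}(4) applies. For a $2$-handle attached along a knot of finite order, $W(B)=B$, and composition with the map (F3) takes essential maps to essential maps.

It remains to treat a $2$-handle attached along a knot of infinite order. Here $\delta(W)=0$. Write $H_2(Y_1)=H_2(Y_2)\oplus\Z s$ and $E=C(Y_2)\otimes_{\HH_{Y_2}}\HH_{Y_1}$, and let $F\colon C(Y_1)\to E$ be the map (F4). Put $S=\HH_{Y_1}[U^{\pm1}]$, and let $N$ be the $S$-module $\F[s^{\pm1},U^{\pm1}]$ on which $H_2(Y_2)$ acts trivially. We claim that
\begin{equation}\label{eq:cone}
H_*(\Cone F^\infty)\cong N.
\end{equation}
By (F1), (F3) and (F4), the dual of $F^\infty$ induces on homology a surjection $N\to\F[U^{\pm1}]$, whose kernel is $(s-1)N\cong N$. So the dual of the cone has homology $N$. The Koszul complex of $H_2(Y_2)$ shows that $\Ext^i_S(N,S)$ is $N$ for $i=b_1(Y_2)$ and is zero otherwise. The universal coefficient spectral sequence now gives \eqref{eq:cone}.

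We have $W(B)=B\cap H_2(Y_2)$; call this group $B'$. By transversality, $B=B'\oplus\Z\beta$, where the coefficient $m$ of $s$ in $\beta$ is nonzero. The element $\beta-1$ acts injectively on $E$, and, as $s^m-1$, on $N$. The quotient $E/(\beta-1)E$ is a direct sum of $|m|$ copies of $C(Y_2)$ as a complex over $\HH_{Y_2}[U]$.

An essential map $K_B=K_{B'}\otimes K_{\Z\beta}\to C(Y_1)$ of degree $n$ consists of $\F[B']$-linear maps $\varphi_0,\varphi_1\colon K_{B'}\to C(Y_1)$ of degrees $n$ and $n+1$. Here $\varphi_0$ is an essential chain map and $\partial\varphi_1+\varphi_1\partial=(\beta-1)\varphi_0$. Hence $F\varphi_1$ induces a chain map
\[
\psi\colon K_{B'}\to E/(\beta-1)E
\]
of degree $n$. It suffices to show that $\psi(1)$ is not a boundary after inverting $U$, for then one of the $|m|$ components of $\psi$ is essential.

Put $x=\varphi_0(1)$ and $z=\varphi_1(1)$, so that $\partial z=(\beta-1)x$. Suppose that $Fz=(\beta-1)e+\partial e'$ in $E^\infty$. Applying $\partial$ and cancelling $\beta-1$ gives $Fx=\partial e$, so $(x,e)$ is a cycle in $\Cone F^\infty$. Moreover $(\beta-1)(x,e)=\partial(z,e')$. By \eqref{eq:cone}, $(x,e)$ is itself a boundary. Then $x$ is a boundary in $C^\infty(Y_1)$, which is a contradiction.
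\end{proof}

\begin{lemma}\label{lem:reverse}
If $B+B'$ has finite index in $H_2(Y)$, then $\dsh(Y;B)+\dsh(-Y;B')\le0$.
\end{lemma}

\begin{proof}
Removing a ball from $(Y\minus D^3)\times I$ gives a cobordism from $Y\conn-Y$ to $S^3$ with vanishing intersection form. Its $\dom$ is $\{(h,-h)\}$, so $B\oplus B'$ is transverse to it. Apply Theorem \ref{thm:cobordism} and Lemma \ref{lem:basic}(3).
\end{proof}

\section{Cross-sections of infinite cyclic covers}\label{sec:cross}

\subsection{Topological preliminaries}

Let $R_Y=L_{-Y}$ be the other side of a cross-section $Y$. We write $Y_1\prec Y_2$ if $Y_1$ lies in the interior of $L_{Y_2}$, and we let $W(Y_1,Y_2)$ be the compact cobordism between them. Choose the generator $t$ of the deck group so that, for any cross-sections $Y$ and $Y'$, we have $t^{-N}Y\prec Y'\prec t^NY$ for all large $N$. Put $\Lambda=\Z[t^{\pm1}]$.

Since $B_Y$ is finitely generated, it dies in $W=W(t^{-N}Y,Y)$ for large $N$; that is, $B_Y=W(0)$. By duality, its elements are the restrictions of classes in $H^1(W,t^{-N}Y)$, so the triple cup product vanishes on $B_Y$. Thus
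\[
\dsh(\Xt,Y):=\dsh(Y,\s;B_Y)
\]
is finite whenever $\s$ is torsion on $Y$. The group $B_Y$ is the image of $H^1_c(L_Y)$, so by Lemma \ref{lem:basic}(2) this agrees with the invariant of \cite{LR} when $X$ is an integer homology $S^1\times S^3$.

By Poincar\'e duality, the equivariant intersection form on $H_2(\Xt)$ becomes nonsingular over $\Q(t)$. Consequently, the radical of the ordinary intersection form is the $\Lambda$-torsion submodule. Let $P$ be the quotient of $H_2(\Xt)$ by the radical, and let $r=\dim H_2(X;\Q(t))$ be its rank over $\Lambda$.

\begin{lemma}\label{lem:top}
Let $Y_1\prec Y_2$ be cross-sections, and let $W=W(Y_1,Y_2)$.
\begin{enumerate}
\item $W(B_{Y_1})=B_{Y_2}$.
\item If $\Xt$ is semidefinite, then the image of $H_2(Y_1;\Q)$ in $H_2(\Xt;\Q)$ is the radical, and $B_{Y_1}$ is transverse to $W$.
\item If $b^+(X)=0$, then $\Xt$ is negative semidefinite. If $b_2(X)=0$, then its form vanishes.
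\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Mayer--Vietoris sequence of $L_{Y_2}=L_{Y_1}\cup W$.

For (2), use rational coefficients. A class $h$ in the radical is annihilated by a nonzero Laurent polynomial. For every $N$ we can therefore write $h=t^Nf(t)h=t^{-N}g(t^{-1})h$ with polynomials $f$ and $g$. So $h$ has representatives arbitrarily far out in each end, and by Mayer--Vietoris it comes from $Y_1$. Conversely, a class $h\in H_2(Y_1)$ has square zero, so it lies in the radical by semidefiniteness. It is then homologous in $\Xt$ to a class in $R_{Y_2}$. Applying Mayer--Vietoris along $Y_1$ and then along $Y_2$, we find $k\in H_2(Y_1)$ that is homologous to $h$ in $L_{Y_1}$ and to a class of $Y_2$ in $W$. Thus $h=(h-k)+k$ lies in the span of $B_{Y_1}$ and $\dom W$.

For (3), let $X_m$ be the $m$-fold cyclic cover of $X$. The dimension of $H_2(X;\mathbb C_\omega)$ is at least $r$ for every $\omega\in\mathbb C^*$, and equals $r$ for all but finitely many $\omega$. For large primes $m$, it follows that
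\[
b_2(X_m)=b_2(X)+(m-1)r\le m\,b_2(X).
\]
If $b^+(X)=0$, the right side is $-\sigma(X_m)$, so $X_m$ is negative definite. Every compact subset of $\Xt$ embeds in such an $X_m$. If $b_2(X)=0$, apply this to both orientations.
\end{proof}

\subsection{Correction terms}

Suppose that $\Xt$ is negative semidefinite. By Lemma \ref{lem:top}(2), a spin$^c$ structure on $\Xt$ is torsion on one cross-section if and only if its $c_1$ vanishes on the radical, and it is then torsion on all of them. For such a structure, Theorem \ref{thm:cobordism} and Lemma \ref{lem:top} give
\begin{equation}\label{eq:monotone}
\dsh(\Xt,Y_1)+\delta\bigl(W(Y_1,Y_2)\bigr)\le\dsh(\Xt,Y_2)\qquad\text{whenever }Y_1\prec Y_2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Here every $\delta(W(Y_1,Y_2))$ is zero. Since $\s$ is pulled back from $X$, we have $\dsh(\Xt,t^NY)=\dsh(\Xt,Y)$ for all $N$. Apply \eqref{eq:monotone} to $t^{-N}Y\prec Y'\prec t^NY$.
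\end{proof}

\subsection{The definite case}

The next argument adapts the proof of Donaldson's theorem in \cite[Section 9]{OSzAbs}. It uses the theorem of Elkies \cite{El}: a positive definite unimodular lattice of rank $n$, all of whose characteristic vectors have norm at least $n$, is isomorphic to $\Z^n$.

\begin{proof}[Proof of Theorem \ref{thm:definite}(1)]
Let $\hat P=\Hom_\Lambda(P,\Lambda)$, with the conjugate module structure. The ring $\Lambda$ is regular of dimension $2$, its residue fields at maximal ideals are finite, and its finitely generated projective modules are free. Hence $\hat P$ is free of rank $r$, and $\Ext^2_\Lambda(H_1(\Xt),\Lambda)$ is finite. By Poincar\'e duality and universal coefficients, the equivariant form embeds $P$ in $\hat P$ with cokernel contained in this finite module. It follows that $P$ and $\hat P$ have the same dual, so the form extends to a nonsingular Hermitian form on $\hat P$.

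Fix a $\Lambda$-basis of $\hat P$. The matrix of the form is invertible and negative semidefinite at each point of the unit circle. It is therefore at most $-\epsilon I$ there, for some $\epsilon>0$. Thus $\hat P_m=\hat P/(t^m-1)\hat P$ is a negative definite unimodular lattice of rank $mr$. In both $\hat P$ and $\hat P_m$, the number $|x\cdot x|$ is at least $\epsilon$ times the sum of the squares of the integer coordinates of $x$.

Let $c\colon P\to\Z$ be a $t^m$-invariant homomorphism that is characteristic, meaning that $c(x)\equiv x\cdot x\pmod 2$. It defines a linear functional on $\hat P_m\otimes\Q$, whose squared norm we denote by $\|c\|_m^2$. We claim that
\begin{equation}\label{eq:elkies}
\|c\|_m^2\ge mr.
\end{equation}
Since $H^2(\Xt)\to\Hom(H_2(\Xt),\Z)$ is onto, $c$ is induced by the Chern class of some spin$^c$ structure on $\Xt$. Let $Y$ be a cross-section lifted from $X$, and let $W=W(Y,t^{mN}Y)$. There are only finitely many torsion spin$^c$ structures on $Y$, so by \eqref{eq:monotone}, $\delta(W)$ is bounded above independently of $N$.

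A class in $H_2(W)$ is orthogonal to its translates by nonzero powers of $t^{mN}$, so it has the same square in $\hat P_{mN}$. Hence $-c_1^2(W)\le\|c\|^2_{mN}=N\|c\|_m^2$. Now fix $r$ surfaces that are independent over $\Lambda$ in $P$. Counting their translates inside $W$ gives $-\sigma(W)\ge mNr-C$ for a constant $C$. Thus $4\delta(W)\ge N(mr-\|c\|_m^2)-C$, which proves \eqref{eq:elkies}.

Every characteristic vector of $\hat P_m$ gives such a $c$. By Elkies's theorem, $\hat P_m$ is generated by vectors of square $-1$. Such a vector has at most $1/\epsilon$ nonzero coordinates. If $m$ is large, the exponents of $t$ occurring in it leave a gap in $\Z/m$ that is longer than any exponent in the matrix of the form. Cutting at that gap lifts the vector to one of square $-1$ in $\hat P$.

Vectors of square $-1$ in $\hat P$ are orthogonal unless they agree up to sign, and $t^ne\ne\pm e$ for $n\ne0$ and $e\neq 0$. They therefore span a free orthogonal summand of $\hat P$. This summand maps onto $\hat P_m$, so it is all of $\hat P$. We obtain a $\Z$-basis $\{e_i\}$ of $\hat P$ of the required kind.

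It remains to show that $P=\hat P$. If not, choose a nonzero homomorphism $\chi\colon\hat P/P\to\Q/\Z$, and choose $m$ so that $t^m$ acts trivially on $\hat P/P$. Represent $\chi(e_i)$ by $\chi_i\in[0,1)$, and put $c(e_i)=1-2\chi_i$. Then $c$ is $t^m$-invariant, and it is integral and characteristic on $P$. But $|c(e_i)|\le1$, with strict inequality for some $i$, which contradicts \eqref{eq:elkies}.
\end{proof}

Let $Y$ be a cross-section. The Mayer--Vietoris boundary of a class in $H_2(\Xt;\Q)$ pairs trivially with $H_2(Y;\Q)$, by Lemma \ref{lem:top}(2), so it is zero. Hence $P\otimes\Q$ is the orthogonal sum of the images of $H_2(L_Y;\Q)$ and $H_2(R_Y;\Q)$. Let $(\pi^Y_{ij})$ be the matrix, in the basis $\{e_i\}$, of the projection onto the first summand. Put $c_i=\langle c_1(\s),e_i\rangle$, and define
\begin{equation}\label{eq:eta}
\eta(Y)=-\frac14\sum_{i\ne j}c_ic_j\,\pi^Y_{ij}.
\end{equation}
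The sum is finite because all but finitely many $e_i$ lie in one of the two summands. The basis is unique up to order and signs, and these do not affect \eqref{eq:eta}. If $H_1(Y)$ is torsion-free, the splitting holds over $\Z$. Each $e_i$ then lies in one summand, so $\eta(Y)=0$.

\begin{proof}[Proof of Theorem \ref{thm:definite}(2)]
For $W=W(Y_1,Y_2)$, the same argument shows that $\pi^W=\pi^{Y_2}-\pi^{Y_1}$ is the orthogonal projection onto the image of $H_2(W;\Q)$. So $-\sigma(W)=\sum_i\pi^W_{ii}$ and $-c_1^2(W)=\sum_{i,j}c_ic_j\pi^W_{ij}$, which gives
\begin{equation}\label{eq:deltaeta}
\delta(W)=\eta(Y_2)-\eta(Y_1)+\frac14\sum_i(1-c_i^2)\,\pi^W_{ii}.
\end{equation}
Take $Y_1$ lifted from $X$ and $Y_2=tY_1$. Then $\eta(Y_2)=\eta(Y_1)$, and the numbers $\pi^W_{ii}$ sum to $1$ along each orbit of $t$. Therefore $c_1(\s)^2-\sigma(X)=4\delta(W)$ is the sum of $1-c_i^2$ over a set of orbit representatives. Since each $c_i$ is odd, the hypothesis forces $c_i=\pm1$ for all $i$.

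By \eqref{eq:monotone} and \eqref{eq:deltaeta}, $\dsh(\Xt,Y)-\eta(Y)$ is nondecreasing with respect to $\prec$. It is invariant under $t$, so it is constant.
\end{proof}

\subsection{The converse}

Theorem \ref{thm:main}(2) is contained in the next proposition. The last sentence of the proposition shows that, in the presence of a class of positive square, no term $\eta$ that changes by $\delta(W)$ across each cobordism can restore invariance.

\begin{proposition}\label{prop:unbounded}
Suppose that the form of $\Xt$ is nonzero and that $\s$ is torsion on a cross-section $Y$. Then there are cross-sections $Y_k\succ Y$, on which $\s$ is torsion, such that $\dsh(\Xt,Y_k)\to-\infty$. If $\Xt$ contains a class of positive square, they can be chosen with $\delta(W(Y,Y_k))$ independent of $k$.
\end{proposition}

\begin{proof}
Let $S$ be a connected surface in the interior of $R_Y$ with $S\cdot S=n\ne0$, and let $j=\langle c_1(\s),S\rangle$. Let $Q$ be the boundary of a tubular neighborhood $\nu S$. Tubing a parallel copy of $Y$ to $Q$ gives a cross-section $Y'=Y\conn Q$, with $B_{Y'}=B_Y\oplus H_2(Q)$ and $4\delta(W(Y,Y'))=j^2/n-\sgn n$.

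Suppose that $\nu S$ also embeds in a closed $4$-manifold $Z$ with negative semidefinite complement. Suppose also that $Z$ has a spin$^c$ structure $\spt$ with $j':=\langle c_1(\spt),S\rangle\equiv j\pmod{2n}$, so that $\spt$ and $\s$ agree on $Q$. The boundary connected sum $V$ of $Y\times I$ and $Z\minus\nu S$ is then a negative semidefinite cobordism from $Y'$ to $Y$. We have $\dom V\supset H_2(Y)$, so $B_{Y'}$ is transverse to $V$, and $V(B_{Y'})\supset B_Y$. Theorem \ref{thm:cobordism} gives
\begin{equation}\label{eq:drop}
\dsh(\Xt,Y')\le\dsh(\Xt,Y)-\frac{c_1(\spt)^2-\sigma(Z)}4+\frac{j'^2/n-\sgn n}4.
\end{equation}

First suppose that there is a class of positive square $n$. After a translation it is represented by a surface $S$ as above. For large odd $k$, add trivial handles to $S$ until its genus is $(k-1)(k-2)/2$. Let $Z$ be $\CP^2$ blown up at $k^2-n$ points of a smooth curve of degree $k$. The proper transform of the curve has class $kH-\sum E_i$ and has a neighborhood diffeomorphic to $\nu S$. Take $c_1(\spt)$ dual to $kH-\sum\epsilon_iE_i$, where $l$ of the signs $\epsilon_i$ are $-1$ and the rest are $+1$. Then $j'=n+2l$, and since $j\equiv n\pmod 2$ we can choose $0\le l<n$ with $j'\equiv j\pmod{2n}$. As $c_1(\spt)^2-\sigma(Z)=k^2-1$, the right side of \eqref{eq:drop} tends to $-\infty$.

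Otherwise $\Xt$ is negative semidefinite. By Theorem \ref{thm:definite}(1), there is a class $e$, represented in $R_Y$, whose translates are orthogonal and have square $-1$. Choose its sign so that the odd number $c=\langle c_1(\s),e\rangle$ is positive. Let $S$ represent $c(te+\dots+t^ke)$, so that $j=-n=c^2k$. Take $Z=\#^{|n|}\overline{\CP}{}^2$, containing a surface of the same genus as $S$ in the class $\sum E_i$, and take $\spt$ with $\langle c_1(\spt),E_i\rangle=1$ for all $i$. Then $j'=j$, and the right side of \eqref{eq:drop} is $\dsh(\Xt,Y)-(c^2k-1)/4$.
\end{proof}

\section{Sums, surgeries and symmetries}\label{sec:four}

In this section all infinite cyclic covers have vanishing intersection form, and all spin$^c$ structures are torsion on cross-sections.

\subsection{Sums and surgeries}

Given $(X_1,y_1)$ and $(X_2,y_2)$, choose connected representatives $Y_i\subset X_i$ and circles meeting them transversely once. Remove neighborhoods of the circles and glue the complements so that $Y_1\conn Y_2$ becomes a cross-section. We call the result a \emph{sum along circles}. A sum of two rational homology $S^1\times S^3$s is again one.

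\begin{proposition}\label{prop:sum}
Each of $p,q,p',q'$ is additive under sums along circles.
\end{proposition}

\begin{proof}
Each circle lifts to a line whose linking sphere bounds the punctured $Y_i$. Removing the line therefore does not change $H_2$ of $\Xt_i$, $L_{Y_i}$ or $R_{Y_i}$. By Mayer--Vietoris, $H_2(\Xt)=H_2(\Xt_1)\oplus H_2(\Xt_2)$ and $B_{\pm(Y_1\conn Y_2)}=B_{\pm Y_1}\oplus B_{\pm Y_2}$. Apply Lemma \ref{lem:basic}(3).
\end{proof}

An embedded $2$-sphere $S\subset X$ lifts to $\Xt$, so it has trivial normal bundle and $c_1(\s)$ vanishes on it. Let $X'$ be the result of surgery on $S$. The class dual to $y$ and the structure $\s$ extend from $X\minus\nu S$ to $X'$, giving $y'$ and $\s'$.

\begin{proposition}\label{prop:surgery}
The intersection form of $\Xt'$ vanishes, and $\dsh(X',y')=\dsh(X,y)$.
\end{proposition}

\begin{proof}
Let $\gamma\subset X'$ be the core circle of the surgery. Surfaces in $\Xt'$ can be pushed off the lifts of $\gamma$ into $\Xt$, so the form vanishes. Since $\gamma\cdot y'=0$, tubing along $\gamma$ gives a connected representative $Y$ of $y'$ that misses $\gamma$. It also represents $y$ in $X$. Let $W$ and $W'$ be the cobordisms $W(t^{-N}Y,Y)$ in the two covers. Take $N$ so large that $B=W(0)$ and $B'=W'(0)$ are the groups $B_Y$ for $X$ and $X'$.

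The manifolds $W$ and $W'$ have a common part, from which $W$ is obtained by gluing in copies of $S^2\times D^2$. This gluing is injective on $H_2$. So every homology in $W$ between classes of the boundary also holds in $W'$, whence $B\subset B'$ and $\dom W\subset\dom W'$. By Lemma \ref{lem:top}(2), $B$ is transverse to $W$, and therefore to $W'$. Since $W'(B)\supset B'$, we conclude that
\[
\dsh(Y;B')\le\dsh(Y;B)\le\dsh(Y;W'(B))\le\dsh(Y;B').\qedhere
\]
\end{proof}

\subsection{Orientation reversal}

Reversing the orientation of either $X$ or $Y$ exchanges the two sides of $Y$. Thus, for any cross-section $Y$,
\begin{equation}\label{eq:four}
(p,q,p',q')=\bigl(\dsh(Y;B_Y),\ \dsh(-Y;B_{-Y}),\ \dsh(Y;B_{-Y}),\ \dsh(-Y;B_Y)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:four}(1) and (2)]
The congruences follow from Lemma \ref{lem:basic}(2), since $\rho(-Y,\s)=-\rho(Y,\s)$. From $W(Y,t^NY)$, remove a ball and a neighborhood of an arc joining the two ends. The result is a cobordism $V\colon S^3\to Y\conn-Y$, and $V(0)\supset B_Y\oplus B_{-Y}$ when $N$ is large. Theorem \ref{thm:cobordism} and Lemma \ref{lem:basic} give $0\le p+q$.

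By Mayer--Vietoris, $B_Y+B_{-Y}$ is the kernel of $H_2(Y)\to H_2(\Xt)$. If $H_2(\Xt;\Q)=0$, it has finite index, and Lemma \ref{lem:reverse} gives $p+q\le0$. The statements about $p'+q'$ follow by replacing $X$ with $-X$.
\end{proof}

\subsection{Asymmetric examples}

Let $F_h=\#^h\RP^2$, and let $Q_h$ be the unit circle bundle of $\det TF_h\oplus\R$. Its total space is orientable, and reflection in the fibers reverses the orientation. The fiber is $2$-torsion, so $H^1(Q_h)=H^1(F_h)\cong\Z^{h-1}$ and the triple cup product vanishes. We have $Q_1=\RP^3\conn\RP^3$, whose four spin$^c$ structures are spin and have $d=\frac12,0,0,-\frac12$.

We use the following computation of Levine, Ruberman and Strle \cite[Theorem 5.1]{LRS}. For $h=2,3$, every torsion spin$^c$ structure on $Q_h$ has $d_{\mathrm{top}}\ge-\frac12$, and for $h=3$ equality holds for exactly one of them. (They work over $\Z$; reduction modulo $2$ cannot decrease $d_{\mathrm{top}}$.) Since $\dsh(Y;H_2(Y))=d_{\mathrm{top}}(Y)-b_1(Y)/2$, Lemma \ref{lem:reverse} gives
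\begin{equation}\label{eq:LRS}
\dsh(\pm Q_h,\spu;0)\le h/2\qquad(h=2,3)
\end{equation}
for every torsion $\spu$. On $Q_3$, equality holds for at most one $\spu$.

\begin{lemma}\label{lem:Q}
There are torsion spin$^c$ structures on $Q_2$ and $Q_3$ for which
\[
\dsh(\pm Q_2;0)=1,\qquad\dsh(Q_3;0)=\tfrac32,\qquad\dsh(-Q_3;0)=\tfrac12,
\]
and $\dsh(\pm Q_3;B)=\mp\frac12$ for every subgroup $B$ of rank one. The structure on $Q_3$ is preserved by all orientation-preserving diffeomorphisms.
\end{lemma}

\begin{proof}
The manifold $Q_h$ is a fiber sum of $h$ copies of $Q_1$. So there is a cobordism $V\colon\#^hQ_1\to Q_h$ consisting of $h-1$ two-handles, each of which identifies fibers of consecutive summands. Each handle raises $b_1$, so the form of $V$ vanishes. Give every summand the spin structure $\spv$ with $d=\frac12$. These agree on the fibers, so they extend over $V$. Let $\spu$ be the resulting spin$^c$ structure on $Q_h$. By Theorem \ref{thm:cobordism} and \eqref{eq:LRS}, $\dsh(Q_h,\spu;0)=h/2$. For $h=3$ this property characterizes $\spu$, which proves the last assertion.

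The pullback $w$ of $w_1$ of the base extends over $V$. On $Q_1$ it is nonzero on both $\RP^3$ summands, so $d(Q_1,\spv+w)=-\frac12$. On $Q_2$ it is the reduction of an integral class, so twisting by $w$ does not change the spin$^c$ structure $\spu$. Applying the same argument to $-V$ with the twisted spin structure gives $\dsh(-Q_2,\spu;0)=1$.

Now write $F_3=T^2\conn\RP^2$. Every primitive class in $H_2(Q_3)$ is represented by the vertical torus $T_\ell$ over a simple closed curve $\ell$ in the punctured $T^2$. Compressing $\ell$ gives a cobordism $V_\ell\colon Q_3\to Q_1$, obtained by attaching $S^1\times D^2\times I$ along $T_\ell\times I$. It has $H_2(V_\ell)=H_2(Q_3)/[T_\ell]$, so its form vanishes and $\dom V_\ell=\Z[T_\ell]$. The structure $\spu$ is trivial on $T_\ell$, so it extends over $V_\ell$.

Let $B$ have rank one. If we choose $\ell$ with $B\not\subset\Z[T_\ell]$, then $B$ is transverse to $V_\ell$, and so $\dsh(\pm Q_3;B)\le\frac12$. If we choose $\ell$ with $B\subset\Z[T_\ell]$ and read $V_\ell$ as a cobordism from $Q_1$, we get $\dsh(\pm Q_3;B)\ge-\frac12$. Since $\rho(Q_3,\spu)\equiv\frac32$, Lemma \ref{lem:basic}(2) gives $\dsh(\pm Q_3;B)=\mp\frac12$. Finally, $\dsh(-Q_3;0)$ is congruent to $\frac12$ modulo $2$, and it lies in $[\frac12,\frac32]$ by Lemma \ref{lem:basic}(1) and \eqref{eq:LRS}.
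\end{proof}

\begin{proposition}\label{prop:examples}
There are spin$^c$ rational homology $S^1\times S^3$s $Z_2$ and $Z_3$ with
\[
(p,q,p',q')=(-1,1,1,-1)\qquad\text{and}\qquad(p,q,p',q')=(-\tfrac12,\tfrac12,\tfrac32,\tfrac12),
\]
respectively. Moreover, $H_2(\tilde Z_2;\Q)=0$.
\end{proposition}

\begin{proof}
Let $F=F_h$ with $h=2$ or $3$, and use rational homology. Choose a one-sided simple closed curve $a$ and a two-sided simple closed curve $b$ that meet once. Let $J\subset F\times(0,1)$ be a knot whose projection is homotopic to $a^2b$, and let $u\in H_1(F)$ be its class. The projection of $J$ is two-sided, so intersection with it defines a homomorphism $\omega\colon H_1(F)\to\Q$. The loop $a^2$ is homotopic to a separating curve, so $\omega$ is, up to sign, intersection with $b$. Hence $\omega(u)=\pm2$. (On an orientable surface this number would vanish.)

Since $H_2(F)=0$, the exterior of $J$ has first homology $H_1(F\times0)\oplus\Q\mu$, where $\mu$ is the meridian. For $x\in H_1(F)$, we have $x\times1=x\times0+\omega(x)\mu$. A longitude of $J$ equals $u\times0$ modulo $\mu$, so some slope on the boundary torus represents a nonzero multiple of $u\times0$. Let $M$ be the Dehn filling along this slope, so that
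\[
H_1(M)=H_1(F)/\Q u\ \oplus\ \Q\mu.
\]
Let $i_0,i_1\colon H_1(F)\to H_1(M)$ be induced by the two ends. They agree on $\ker\omega$, while $i_0(u)=0$ and $i_1(u)=\pm2\mu$. Hence $i_1$ is an isomorphism, and $\theta=i_1^{-1}i_0$ is a projection with one-dimensional kernel.

The unit circle bundle $W$ of $\det TM\oplus\R$ is an oriented cobordism from $Q_h$ to itself, with $H_1(W)=H_1(M)$. It is obtained from $Q_h\times I$ by removing and regluing a copy of $T^2\times D^2$. The only torsion spin$^c$ structure on $T^3$ extends over every such filling, so the structure of Lemma \ref{lem:Q} extends over $W$.

For $h=2$, glue the ends of $W$ by the identity. For $h=3$, regard $F_3$ as the real blow-up of $T^2$ at the origin, and glue by the natural lift of the map induced by $-I$. This lift preserves the orientation, and hence the spin$^c$ structure. Call the result $Z_h$. The operator $1-\theta$ for $h=2$, and the operator $1+\theta$ for $h=3$, is invertible. So $b_1(Z_h)=1$. As $\chi(Z_h)=0$, the manifold $Z_h$ is a rational homology $S^1\times S^3$.

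In any composite of copies of $W$, the outgoing end induces an isomorphism on $H_1$, under which the incoming end induces $\pm\theta$. By duality, the kernel of the inclusion on $H_2$ of the boundary is the graph of $\pm\theta^*$. Thus, for $Y=Q_h$, the group $B_Y$ has rank one and $B_{-Y}=0$. For $h=3$, the values now follow from \eqref{eq:four} and Lemma \ref{lem:Q}. For $h=2$ we obtain $q=p'=1$. In this case $B_Y$ has finite index, so $H_2(\tilde Z_2;\Q)=0$ by Lemma \ref{lem:top}(2). Theorem \ref{thm:four}(2) then gives $p=q'=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}(3)]
If $Y$ is a rational homology sphere, then $S^1\times Y$ realizes $(d,-d,d,-d)$, where $d=d(Y,\s)$. The possible values of $d$ form a subgroup of $\Q$. The lens space $L(n,1)$, suitably oriented, has $d=((n-2i)^2-n)/4n$ for $0\le i<n$. So the subgroup contains $1$ and every $(n-1)/n$, and it is all of $\Q$.

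By Proposition \ref{prop:sum}, the realized quadruples are closed under addition. Sums of these products with copies of $\pm Z_2$ give all quadruples with $p+q=p'+q'=0$ and $p-p'\in2\Z$, and these sums have $H_2(\Xt;\Q)=0$. The manifolds $Z_3$ and $-Z_3$ have $(p+q,p'+q')$ equal to $(0,2)$ and $(2,0)$. Adding copies of them gives every quadruple satisfying (1).
\end{proof}

\section{Applications to knotted spheres}

Let $\mathcal L\subset S^4$ be an oriented link of $2$-spheres, and let $X(\mathcal L)$ be the result of surgery on all of its components. It has the homology of a connected sum of copies of $S^1\times S^3$, and hence a unique spin$^c$ structure. Let $y_{\mathcal L}$ be dual to the total linking number with $\mathcal L$. By Lemma \ref{lem:top}(3) and Theorem \ref{thm:main}, we may define $\dsh(\mathcal L)=\dsh(X(\mathcal L),y_{\mathcal L})$.

A \emph{$0$-concordance} between $2$-knots is a concordance in $S^4\times I$ on which the height function is Morse and whose regular levels are unions of $2$-spheres. The $0$-concordance classes of oriented $2$-knots form a monoid under connected sum.

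\begin{proof}[Proof of Theorem \ref{thm:knots}]
The manifold $X(\Sigma_1\conn\Sigma_2)$ is the sum of $X(\Sigma_1)$ and $X(\Sigma_2)$ along the cores of the surgeries. So additivity follows from Proposition \ref{prop:sum}.

Suppose that $\mathcal L'$ is obtained from $\mathcal L$ by joining two distinct components $S_1$ and $S_2$ with an oriented tube. The manifold $X(\mathcal L)$ bounds the union of $D^5$ and $3$-handles attached along $\mathcal L$. Under this inclusion, $y_{\mathcal L}$ corresponds to the sum of the classes of the handles. Slide the handle on $S_1$ over the handle on $S_2$ along the tube. The attaching link becomes the union of a copy of $\mathcal L'$ and the sphere $S_2$, and $y_{\mathcal L}$ becomes the sum of the handles on $\mathcal L'$. Thus $(X(\mathcal L),y_{\mathcal L})$ is obtained from $(X(\mathcal L'),y_{\mathcal L'})$ by surgery on a $2$-sphere. By Proposition \ref{prop:surgery}, $\dsh(\mathcal L)=\dsh(\mathcal L')$.

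Adding a split unknotted component does not change $\dsh$ either, because it can be undone by a tube. Consecutive regular levels of a $0$-concordance differ by one of these two moves or its inverse, so $\dsh$ is invariant. The remaining assertions follow from Theorem \ref{thm:four}(1) and (2), except for surjectivity, which is shown in the example below.
\end{proof}

\begin{example}
The $6$-twist-spin $\Sigma$ of the trefoil is fibered, and its closed fiber $Y$ is a circle bundle over $T^2$ with Euler number $\pm1$. Thus $B_Y=B_{-Y}=0$. The unshifted totally twisted correction terms of the two orientations of $Y$ are $1$ and $-1$ \cite[Example 5.2]{LR}. Adding $b_1(Y)/2=1$ to each gives $\dsh(\Sigma)+\dsh(\Sigma^r)=2$.

It follows that no connected sum $\Sigma\conn\Sigma'$ is $0$-concordant to a $2$-knot with trivial Alexander polynomial. In particular, $\Sigma$ has no inverse in the $0$-concordance monoid. Joseph \cite{Jo} proved non-invertibility for $2$-knots whose Alexander ideal is not principal. His criterion does not apply here, since the Alexander ideal of $\Sigma$ is $(t^2-t+1)$.
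\end{example}

\end{document}
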